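\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp moment conditions for fixation in\\ two-type annihilating branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Red and blue balls reproduce as branching random walks on $\Z^d$ and annihilate in pairs when they meet. Each site starts with one ball, red with probability $p$. Ahlberg, Griffiths and Janson proved fixation for $p\ne1/2$ and non-fixation for $p=1/2$, assuming two or three moments for the number of offspring and second moment conditions on their displacement. We remove all conditions on the displacement. We show that a finite mean suffices for non-fixation at $p=1/2$, and that a moment of order $1+1/d$ suffices for fixation at $p\ne1/2$. The exponent $1+1/d$ is optimal in every dimension: there are nearest-neighbour rules, with all lower moments finite, for which every site changes colour infinitely often for every $p\in(0,1)$.
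\end{abstract}

\section{Introduction}

Place an urn at every site of $\Z^d$, and drop into each a single ball, red with probability $p$ and blue otherwise. Let every ball, at rate one, scatter a random litter of balls of its own colour over the urns around it. Whenever a red and a blue ball share an urn, remove both. Does a given urn eventually settle on a colour?

Ahlberg, Griffiths and Janson~\cite{AGJ} showed, under moment conditions on the litters, that it does precisely when $p\ne1/2$. They asked whether those conditions are necessary. We show that in the balanced case none of them is needed. In the biased case they can be weakened considerably, but not dropped: if the litters have a drift and a heavy enough tail, then even a very small minority keeps returning to every site.

Two-type annihilation without branching was studied by Bramson and Lebowitz~\cite{BL}, who determined the decay of the density, and by Cabezas, Rolla and Sidoravicius~\cite{CRS}, who proved site recurrence. The branching version was introduced by Ahlberg, Griffiths, Janson and Morris~\cite{AGJM}, who showed that on a finite connected graph only one colour survives. Later work has concerned coexistence, for several colours~\cite{AF} and for branching Brownian motion~\cite{AAK}. On the question of fixation on $\Z^d$, we know of no results beyond those of~\cite{AGJ}.

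\subsection{Model and results}

Let $\Phi$ be a probability measure on finite non-negative integer configurations on $\Z^d$. Let $\varphi$, a \emph{litter}, have law $\Phi$, and put
\[
N:=\sum_w\varphi(w),\qquad \mu(w):=\E[\varphi(w)],\qquad \lambda:=\E[N].
\]
Each ball has a Poisson clock of rate one. When the clock of a ball at $z$ rings, the ball stays in place, draws an independent copy of $\varphi$, and adds $\varphi(w)$ balls of its own colour at $z+w$ for each $w$. Opposite colours at a site cancel one for one. We write $Z_x(t)$ for the number of red balls minus the number of blue balls at $x$ at time $t$. Unless stated otherwise, the process starts from the \emph{$p$-random Bernoulli colouring}, in which the $Z_x(0)\in\{-1,1\}$ are independent and equal to $1$ with probability $p$. A site \emph{changes colour infinitely often} if it is red at arbitrarily large times and also blue at arbitrarily large times.

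Our standing assumptions are those under which the process is constructed in~\cite{AGJ}:
\begin{equation}\label{standing}
\lambda<\infty,\quad\text{and the support of $\mu$ generates the group $\Z^d$}.
\end{equation}
The second condition is called \emph{irreducibility}. We also take $N\ge1$, since discarding empty litters only rescales time. Finally, let
\[
\sigma^2:=\sum_w|w|^2\mu(w)\in(0,\infty],\qquad v:=\sum_w w\,\mu(w),
\]
where $|\cdot|$ is the Euclidean norm. The \emph{drift} $v$ is used only when $\sigma^2<\infty$.

Here is our main result.

\begin{thm}\label{main}
Let $d\ge1$ and assume~\eqref{standing}. Then, almost surely:
\begin{enumerate}[(i)]
\item If $p>\frac12$ and $\E[N^{1+1/d}]<\infty$, then each urn is eventually red. In fact, $e^{-\lambda t}Z_x(t)\to2p-1$ for every $x$.
\item If $p=\frac12$, then every site changes colour infinitely often.
\end{enumerate}
\end{thm}

For comparison, \cite[Theorem~1.2]{AGJ} assumes $\sigma^2<\infty$, $\E[(\sum_w|w|\varphi(w))^2]<\infty$ and $\E[N^2]<\infty$, and for fixation in $d=1$ also $\E[N^3]<\infty$.

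The next theorem shows that the exponent $1+1/d$ cannot be lowered, and that the obstruction is the drift.

\begin{thm}\label{sharp}
Assume~\eqref{standing} and $\sigma^2<\infty$, and let $\frac12<p<1$. Then, almost surely:
\begin{enumerate}[(i)]
\item If $v\ne0$, $\E[N\log N]<\infty$ and $\E[N^{1+1/d}]=\infty$, then every site changes colour infinitely often.
\item If $v=0$ and $\E[N\log^2N]<\infty$, then the conclusion of Theorem~\ref{main}(i) holds.
\end{enumerate}
\end{thm}

Thus, among rules with $\sigma^2<\infty$ and $\E[N\log^2N]<\infty$, the biased system fixates \emph{if and only if} $v=0$ or $\E[N^{1+1/d}]<\infty$.

\begin{remark}
For an example, let $\varphi$ put one ball on each neighbour of the origin and $M$ further balls on $e_1$, where $\P(M\ge n)=n^{-1-1/d}$ for $n\ge1$. Then $N$ has all moments of order less than $1+1/d$, and there is no fixation for any $p\in(0,1)$. If a fair coin decides whether the $M$ balls go to $e_1$ or to $-e_1$, then the system fixates for all $p\ne\frac12$.
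\end{remark}

In the balanced case we prove more than non-fixation.

\begin{thm}\label{balanced}
Assume~\eqref{standing} and let $p=\frac12$.
\begin{enumerate}[(i)]
\item For every event $E$, both $\P(E\cap\{Z_0(t)>0\})$ and $\P(E\cap\{Z_0(t)<0\})$ tend to $\frac12\P(E)$ as $t\to\infty$.
\item If $\E[N^2]<\infty$ and $\sigma^2<\infty$, then
\[
\lim_{K\to\infty}\liminf_{t\to\infty}\P\big(K^{-1}\le t^{d/4}e^{-\lambda t}|Z_0(t)|\le K\big)=1.
\]
\end{enumerate}
\end{thm}

Part (i) is mixing in the sense of R\'enyi~\cite{Renyi}. The density of red sites equals $\P(Z_0(t)>0)$ by \cite[Theorem~6.1]{AGJ}, so it tends to $\frac12$. This conclusion and part (ii) were both asked for in \cite[Section~8, Problem~4]{AGJ}.

As in~\cite{AGJ}, fixation follows from a strong law for the \emph{monochromatic process}, in which all balls are red. Let $Y^p(t)$ denote this process when each site initially holds one ball with probability $p$, independently, and is otherwise empty.

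\begin{thm}\label{slln}
Assume~\eqref{standing} and one of the following:
\begin{enumerate}
\item[(A)] $\E[N^{1+1/d}]<\infty$;
\item[(B)] $\sigma^2<\infty$, $v=0$ and $\E[N\log^2N]<\infty$.
\end{enumerate}
Then $e^{-\lambda t}Y^p_x(t)\to p$ almost surely, for all $p\in[0,1]$ and $x\in\Z^d$.
\end{thm}

In particular two moments suffice when $d=1$, which answers the question in \cite[Section~8, Problem~5]{AGJ}.

\subsection{Outline of the proofs and of the paper}

The exponent $1+1/d$ has a simple heuristic explanation. An early litter of size $n$, born within distance $\sqrt t$ of $-tv$, contributes about $nt^{-d/2}$ to $e^{-\lambda t}Z_0(t)$. It can therefore decide the colour of the origin if $t$ is at most of order $n^{2/d}$. When $v\ne0$, the possible birthplaces fill a tube of length $n^{2/d}$ and width $n^{1/d}$, whose volume is $n^{1+1/d}$. For $d=1$, the same mechanism lies behind Chow's theorem~\cite{Chow} that an i.i.d.\ sequence is almost surely Borel summable if and only if it has finite variance; see also Lai~\cite{Lai}.

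The second moment estimates of~\cite{AGJ} are not available under our assumptions, and we work with Laplace transforms instead. Section~\ref{s:single} studies the nonlinear equation that they satisfy. We show that its solutions are close to those of the linearised equation when $\E[N\log N]<\infty$, and that they spread over many sites under~\eqref{standing} alone. Theorem~\ref{slln} is proved in Section~\ref{s:mono}. Section~\ref{s:two} recalls the construction of the two-type process and identifies the difference of two coupled copies. Theorems~\ref{main}, \ref{sharp} and~\ref{balanced} are proved in Section~\ref{s:fix}, and Section~\ref{s:open} lists what remains open.

Throughout, $c$ and $C$ denote positive constants that may depend on $\Phi$ and may change from line to line.

\section{The descendants of a single ball}\label{s:single}

Let $X_z(t)=(X_{z,x}(t))_{x\in\Z^d}$ be the monochromatic process started from one ball at $z$. For functions on $\Z^d$ we write $\langle f,g\rangle:=\sum_xf(x)g(x)$ and $\tau_wf:=f(\cdot+w)$, and $\delta_0$ is the indicator of the origin. Inequalities between functions are pointwise, and $\ell^\infty_+$ is the set of bounded non-negative functions.

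\subsection{The mean displacement}

Let $A:=\sum_w\mu(w)\tau_w$. Let $S_t$ be the random walk from $0$ that jumps by $w$ at rate $\mu(w)$, and put $P_tf(z):=\E[f(z+S_t)]$. The usual first moment formula reads
\[
\E\langle f,X_z(t)\rangle=e^{tA}f(z)=e^{\lambda t}P_tf(z).
\]
We set $p_t:=P_t\delta_0$, so that $p_t(z)=\P(S_t=-z)$. We write $\pi_m(j)$, $j\in\Z$, for the Poisson probabilities with mean $m$.

\begin{lemma}\label{walk}
For all $t>0$:
\begin{enumerate}[(i)]
\item $\|p_t\|_\infty\le Ct^{-d/2}$;
\item $\|\partial_tp_t\|_1\le Ct^{-1/2}$;
\item if $\sigma^2<\infty$ and $v=0$, then $\|\partial_tp_t\|_1\le Ct^{-1}$;
\item if $\sigma^2<\infty$, then $p_t$ has mass at least $\frac34$ on $\{z:|z+tv|\le2\sigma\sqrt t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These estimates are standard. Write $S_t=\sum_w\Pi_ww$, where the $\Pi_w$ are independent Poisson variables with means $t\mu(w)$, and recall that $\max_j\pi_m(j)\le Cm^{-1/2}$.

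For (i), choose $d$ linearly independent vectors in the support of $\mu$ and condition on all the other $\Pi_w$.

For (ii), note that $p_t$ is a mixture of fixed probability measures with weights $\pi_{\lambda t}(j)$, and that
\[
\sum_j|\partial_t\pi_{\lambda t}(j)|=t^{-1}\sum_j|j-\lambda t|\pi_{\lambda t}(j)\le\sqrt{\lambda/t}.
\]

For (iii), let $\nabla_i:=\tau_{e_i}-I$. If $\mu(w)>0$, then conditioning on all the variables but $\Pi_w$ and using unimodality gives $\|\tau_wp_t-p_t\|_1\le2\max_j\pi_{t\mu(w)}(j)$. Each $e_i$ is an integer combination of such $w$, so $\|\nabla_ip_t\|_1\le Ct^{-1/2}$. Since $p_t=p_{t/2}*p_{t/2}$, we get $\|\nabla_i\nabla_jp_t\|_1\le C/t$. Telescoping twice along lattice paths writes $\tau_w-I-\sum_iw_i\nabla_i$ as a sum of at most $d|w|^2$ operators of the form $\pm\tau_x\nabla_i\nabla_j$. As $v=0$,
\[
\|\partial_tp_t\|_1=\Big\|\sum_w\mu(w)\Big(\tau_w-I-\sum_iw_i\nabla_i\Big)p_t\Big\|_1\le C\sigma^2/t.
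\]

Part (iv) is Chebyshev's inequality, since $\E|S_t-tv|^2=\sigma^2t$.
\end{proof}

\subsection{The Laplace transform}

For $f\in\ell^\infty_+$ define
\[
V_tf(z):=-\log\E\big[e^{-\langle f,X_z(t)\rangle}\big],\qquad
F(f)(z):=\E\big[1-e^{-\langle\varphi,\tau_zf\rangle}\big].
\]
Jensen's inequality gives $0\le V_tf\le e^{tA}f$. Balls evolve independently, so a monochromatic process $Y$ with deterministic initial configuration satisfies
\begin{equation}\label{branch}
\E\big[e^{-\langle f,Y(t)\rangle}\big]=e^{-\langle V_tf,Y(0)\rangle}.
\end{equation}
The litters of the initial ball of $X_z$ form a Poisson process, and each child starts an independent copy of the process. The exponential formula for Poisson processes therefore gives
\begin{equation}\label{ode}
V_tf=f+\int_0^tF(V_sf)\,ds.
\end{equation}

Call a map $H:\ell^\infty_+\to\ell^\infty_+$ \emph{admissible} if it fixes $0$, commutes with translations, and is Lipschitz, monotone and subadditive. The map $F$ is admissible. For admissible $H$, the equation $u(t)=f+\int_0^tH(u(s))\,ds$ has a unique locally bounded solution, which is the limit of the Picard iterates started from $0$. The solution maps form a semigroup, the \emph{flow} of $H$, and solutions are non-decreasing in time. Induction over the iterates gives three further facts:
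\begin{itemize}
\item each map of the flow is admissible;
\item a larger $H$ has a larger flow;
\item a non-negative $u$ with $u(t)\ge f+\int_0^tH(u(s))\,ds$ on $[0,T]$ dominates the solution on $[0,T]$.
\end{itemize}
In particular, $V_t$ is monotone and subadditive.

We shall measure the nonlinearity of~\eqref{ode} by the non-decreasing function
\[
\omega(x):=\int_0^\infty\E\big[N\min(1,Nxe^{-\lambda s})\big]\,ds\in[0,\infty].
\]

\begin{lemma}\label{omega}
Let $c,C>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\E[N\log N]<\infty$, then $\omega(x)\to0$ as $x\to0$.
\item If $\E[N\log^2N]<\infty$, then $\sum_{k\ge1}\omega(Ce^{-ck})<\infty$.
\item If $d\ge2$ and $\E[N^{1+1/d}]<\infty$, then $\sum_{k\ge1}\omega(Ck^{-d})<\infty$.
\item $\omega(x)\le x\,\E[N^2]/\lambda$ for all $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration gives $\omega(x)=\lambda^{-1}\E[N\psi(Nx)]$, where $\psi(y)=y$ for $y\le1$ and $\psi(y)=1+\log y$ for $y>1$. Now (i) follows by dominated convergence, and (iv) from $\psi(y)\le y$. For (ii), note that $\sum_k\psi(CNe^{-ck})=O(1+\log^2N)$. For (iii),
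\[
\sum_{k\ge1}\psi(CNk^{-d})\le(CN)^{1/d}\int_0^\infty\psi(x^{-d})\,dx,
\]
and the integral is finite when $d\ge2$.
\end{proof}

For summable $a\ge0$ we have $V_t(e^{-\lambda t}a)\le P_ta$. Denote the total error by
\[
R_t(a):=\|P_ta-V_t(e^{-\lambda t}a)\|_1.
\]

\begin{lemma}\label{linear}
For all summable $a\ge0$ and all $t\ge0$,
\begin{align}
R_t(a)&\le\|a\|_1\,\omega(\|a\|_\infty),\label{R1}\\
R_t(a)&\le\|a\|_1\big[\omega(\|P_{t/2}a\|_\infty)+\omega(e^{-\lambda t/2}\|a\|_\infty)\big].\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi(x):=e^{-x}-1+x$, so that $0\le\chi(x)\le x\min(1,x)$ for $x\ge0$. For summable $f\ge0$ we have $(Af-F(f))(z)=\E[\chi(\langle\varphi,\tau_zf\rangle)]$. Summing over $z$ gives
\[
\|Af-F(f)\|_1\le\|f\|_1\,\E\big[N\min(1,N\|f\|_\infty)\big].
\]
Put $u(s):=V_s(e^{-\lambda t}a)$, so that $u(s)\le e^{-\lambda(t-s)}P_sa$. By~\eqref{ode} and Duhamel's formula,
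\[
P_ta-u(t)=\int_0^te^{(t-s)A}\big[Au(s)-F(u(s))\big]\,ds.
\]
Hence
\[
R_t(a)\le\|a\|_1\int_0^t\E\big[N\min\big(1,Ne^{-\lambda(t-s)}\|P_sa\|_\infty\big)\big]\,ds.
\]
Since $\|P_sa\|_\infty$ is non-increasing in $s$, this gives~\eqref{R1}. Splitting the integral at $t/2$ gives~\eqref{R2}.
\end{proof}

\subsection{Spreading under a first moment}

If $\E[N\log N]=\infty$, then $\omega$ is infinite and Lemma~\ref{linear} says nothing. The following substitute needs only~\eqref{standing}, and is the main step in the balanced case.

\begin{prop}\label{flat}
Fix $\eps\in(0,1)$. For each $t$ there is $\theta_t>0$ with $\|V_t(\theta_t\delta_0)\|_\infty=\eps$, and
\[
\#\{z:V_t(\theta_t\delta_0)(z)\ge\eps/4\}\to\infty\quad\text{as }t\to\infty.
\]
\end{prop}

The proof uses a weak form of convexity that survives the nonlinearity. Fix $y\ne0$ with $\mu(y)>0$ and an integer $K\ge1$, and let
\[
\cC:=\{f\in\ell^\infty_+: f\le\tau_{ky}f+\tau_{-ky}f\text{ for }k=1,\dots,K\}.
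\]
The set $\cC$ is closed under addition, and every admissible map sends $\cC$ into itself.

To produce elements of $\cC$, we linearise the contribution of the small litters. For $L\ge1$ let $\mu_L(w):=\E[\varphi(w);N\le L]$, $\lambda_L:=\sum_w\mu_L(w)$ and $A_L:=\sum_w\mu_L(w)\tau_w$, and define
\[
\widetilde F(f)(z):=A_Lf(z)+\E\big[1-e^{-\langle\varphi,\tau_zf\rangle};N>L\big].
\]
This map is admissible. We denote its flow by $\widetilde V_t$.

\begin{lemma}\label{cone}
There exist $L$ and $C_K$ such that, for all $f\in\ell^\infty_+$ and $s\ge0$, we may write $\widetilde V_sf=g+b$ with $g\in\cC$, $b\ge0$ and $\|b\|_\infty\le C_K\|f\|_\infty$.
\end{lemma}

\begin{proof}
There is $m_0$ such that, for all $m\ge m_0$,
\begin{equation}\label{poisson}
\pi_m(j)\le\pi_m(j+k)+\pi_m(j-k)\qquad(j\in\Z,\ 1\le k\le K).
\end{equation}
Indeed, for $|j-m|\ge K$ this follows from unimodality, and for $|j-m|<K$ both ratios $\pi_m(j\pm k)/\pi_m(j)$ tend to $1$ uniformly as $m\to\infty$. Put $s_0:=2m_0/\mu(y)$, and then choose $L$ so large that
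\[
m:=s_0\mu_L(y)\ge m_0\qquad\text{and}\qquad e^{\lambda s_0}-e^{\lambda_Ls_0}\le1.
\]
The operator $e^{s_0A_L}$ is the product of $\sum_j\pi_m(j)\tau_{jy}$ and a convolution with a non-negative kernel. By~\eqref{poisson}, it maps all of $\ell^\infty_+$ into $\cC$.

For $g,b\in\ell^\infty_+$ we have $\widetilde F(g)+A_Lb\le\widetilde F(g+b)\le\widetilde F(g)+Ab$. Induction over the Picard iterates gives
\[
\widetilde V_{s_0}g+e^{s_0A_L}b\le\widetilde V_{s_0}(g+b)\le\widetilde V_{s_0}g+e^{s_0A}b.
\]
Suppose that $g\in\cC$. Then the left-hand side $g'$ lies in $\cC$, and $\widetilde V_{s_0}(g+b)=g'+b'$ with $0\le b'\le(e^{s_0A}-e^{s_0A_L})b$. The last operator has a non-negative kernel of total mass $e^{\lambda s_0}-e^{\lambda_Ls_0}$. Hence $\|b'\|_\infty\le\|b\|_\infty$.

Now write $s=s'+js_0$ with $0\le s'<s_0$. Apply this step $j$ times, starting from $g=0$ and $b=\widetilde V_{s'}f\le e^{s'A}f$. The lemma follows with $C_K=e^{\lambda s_0}$.
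\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
The function $\theta\mapsto\|V_t(\theta\delta_0)\|_\infty$ is continuous, vanishes at $0$ and is at least $\theta$. So $\theta_t$ exists. Write $u(s):=V_s(\theta_t\delta_0)$ and $M(s):=\|u(s)\|_\infty$ for $0\le s\le t$.

We first show that $u$ is small until shortly before time $t$. Let $\kappa:=\P(\varphi(y)\ge1)>0$. If $\|f\|_\infty\le1$, then $\|F(f)\|_\infty\ge\kappa\|f\|_\infty/2$. Since $V_sf\ge sF(f)$, the function $M$ at least doubles over each subinterval of $[0,t]$ of length $4/\kappa$. Thus, for some $\gamma=\gamma(\Phi)>0$,
\begin{equation}\label{small}
M(s)\le2e^{-\gamma(t-s)}\qquad(0\le s\le t).
\end{equation}
In particular, $\theta_t=M(0)\to0$ as $t\to\infty$.

Next we compare the two flows. Given $K$, take $L$ from Lemma~\ref{cone}. The bounds $x/(1+x)\le1-e^{-x}\le x$ give
\[
\frac{\widetilde F(f)}{1+L\|f\|_\infty}\le F(f)\le\widetilde F(f).
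\]
Let $\beta(s):=\int_0^s(1+LM(x))^{-1}dx$. By the first inequality, $\hat u:=u\circ\beta^{-1}$ satisfies $\hat u(x)\ge\theta_t\delta_0+\int_0^x\widetilde F(\hat u(x'))\,dx'$. Together with the second inequality, this yields
\begin{equation}\label{sandwich}
u(\beta(s))\le\widetilde V_{\beta(s)}(\theta_t\delta_0)\le u(s).
\end{equation}

Put $h:=\eps/8$, and choose $r>0$, independently of $t$, with $2Le^{-\gamma r}/\gamma\le h$. Let $t\ge r+1$ and $s:=t-r$. By~\eqref{small}, $s-\beta(s)\le L\int_0^sM(x)\,dx\le h$. Lemma~\ref{cone} and~\eqref{sandwich} now give $g\in\cC$ and $b\ge0$ with
\[
u(s-h)\le g+b\le u(s),\qquad\|b\|_\infty\le C_K\theta_t.
\]
Apply $V_r$ to these inequalities. Since $F\le1$ we have $u(t)\le u(t-h)+h$, and so
\[
V_rg\le u(t)\le V_r(g+b)+h\le V_rg+C_Ke^{\lambda r}\theta_t+h.
\]
For large $t$ the last two terms add up to at most $\eps/4$. As $\|u(t)\|_\infty=\eps$, there is then a site $z$ with $V_rg(z)\ge\eps/2$. But $V_rg\in\cC$, so for each $k\le K$ we have $V_rg\ge\eps/4$ at one of the sites $z\pm ky$. Hence $u(t)\ge\eps/4$ at $K$ or more sites. Since $K$ was arbitrary, the proof is complete.
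\end{proof}

\section{A strong law for the monochromatic process}\label{s:mono}

In this section we write $Y=Y^p$. For an integrable random variable $U\ge0$, let $\Gamma(U):=\log\E[e^{-(U-\E U)}]\ge0$. With $\chi(x)=e^{-x}-1+x$ as before, $\E[\chi(U-\E U)]=e^{\Gamma(U)}-1$. Moreover $\chi(x)\ge\chi(|x|)$, and $\chi$ increases on $[0,\infty)$. Markov's inequality therefore gives, for $x>0$,
\begin{equation}\label{dev}
\P(|U-\E U|\ge x)\le\min\Big(1,\frac{e^{\Gamma(U)}-1}{\chi(x)}\Big)\le C_x\Gamma(U).
\end{equation}

\begin{lemma}\label{conc}
\begin{enumerate}[(i)]
\item For summable $a\ge0$, the variable $U=e^{-\lambda t}\langle a,Y(t)\rangle$ has mean $p\|a\|_1$, and
\[
\Gamma(U)\le R_t(a)+\|a\|_1\|P_ta\|_\infty.
\]
\item For $0\le s\le t$ and $x>0$,
\[
\P\Big(\big|e^{-\lambda t}Y_0(t)-e^{-\lambda s}\langle p_{t-s},Y(s)\rangle\big|\ge x\Big)\le C_x\,\omega(e^{-\lambda s}).
\]
\end{enumerate}
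\end{lemma}

\begin{proof}
(i) We have $\E[Y_z(t)]=pe^{\lambda t}$, which gives the mean. Let $u:=V_t(e^{-\lambda t}a)$. By~\eqref{branch},
\[
\log\E[e^{-U}]=\sum_z\log\big(1-p(1-e^{-u(z)})\big)\le-p\|u\|_1+\|u\|_2^2.
\]
The bound follows, since $\|a\|_1-\|u\|_1=R_t(a)$ and $u\le P_ta$.

(ii) Condition on $Y(s)$, and let $a:=e^{-\lambda s}\delta_0$ and $U:=e^{-\lambda t}Y_0(t)$. The conditional mean of $U$ is $\langle P_{t-s}a,Y(s)\rangle$. By~\eqref{branch}, the conditional version of $\Gamma(U)$ is
\[
\big\langle P_{t-s}a-V_{t-s}(e^{-\lambda(t-s)}a),\,Y(s)\big\rangle.
\]
Its expectation is $pe^{\lambda s}R_{t-s}(a)\le\omega(e^{-\lambda s})$, by~\eqref{R1}. Now apply~\eqref{dev} conditionally and take expectations.
\end{proof}

Conditioning on an earlier time, as in part (ii), is a classical device for strong laws; see Asmussen and Hering~\cite{AH}. The other ingredient is that $p_t$ changes little between consecutive squares. In~\cite{AGJ}, a theorem of Pruitt~\cite{Pruitt} on weighted sums is applied along an arithmetic progression, which leads to the exponent $1+2/d$. Working along squares is what brings this down to $1+1/d$.

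\begin{proof}[Proof of Theorem~\ref{slln}]
By translation invariance we may take $x=0$. Fix $\eps\in(0,1)$. For $k\ge1$, let $t_k:=(\eps k)^2$ in case (A) and $t_k:=e^{\eps k}$ in case (B). Put $s_k:=t_k/2$, and define, pointwise,
\[
a_k^+:=\sup_{t\in[t_k,t_{k+1}]}p_{t-s_k},\qquad a_k^-:=\inf_{t\in[t_k,t_{k+1}]}p_{t-s_k}.
\]
By Lemma~\ref{walk}(ii) in case (A), and Lemma~\ref{walk}(iii) in case (B),
\begin{equation}\label{envelope}
\big|\|a_k^\pm\|_1-1\big|\le\|a_k^+-a_k^-\|_1\le\int_{t_k}^{t_{k+1}}\|\partial_tp_{t-s_k}\|_1\,dt\le C_0\eps,
\end{equation}
where $C_0$ does not depend on $\eps$ or $k$. The other constants in this proof may depend on $\eps$. By Lemma~\ref{walk}(i), $\|a_k^\pm\|_\infty\le\alpha_k$, where $\alpha_k=Ck^{-d}$ in case (A) and $\alpha_k=Ce^{-ck}$ in case (B).

\begin{claim}\label{early}
For either choice of sign, $U_k:=e^{-\lambda s_k}\langle a_k^\pm,Y(s_k)\rangle$ satisfies $U_k-p\|a_k^\pm\|_1\to0$ almost surely.
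\end{claim}

\begin{proof}[Proof of Claim]
By Lemma~\ref{conc}(i), \eqref{R1} and~\eqref{dev},
\[
\P(|U_k-\E U_k|\ge x)\le C_x\big(\omega(\alpha_k)+\alpha_k\big).
\]
By Lemma~\ref{omega}, this is summable in case (B), and in case (A) when $d\ge2$. In these cases the Borel--Cantelli lemma gives the claim.

There remains the case $d=1$ with $\E[N^2]<\infty$. Here we truncate, as in the usual proof of the Hsu--Robbins theorem~\cite{HR}. Write $Y(t)=\sum_zY_z(0)X_z(t)$ with independent $X_z$, and let
\[
W_z:=\sup_{s\ge0}e^{-\lambda s}\|X_z(s)\|_1\ge1.
\]
The martingale inside the supremum is bounded in $L^2$ \cite[Proposition~2.2]{AGJ}, so $W:=W_0$ is in $L^2$ by Doob's inequality. The variable $U_k$ is the sum over $z$ of the independent variables
\[
U_{k,z}:=Y_z(0)e^{-\lambda s_k}\langle a_k^\pm,X_z(s_k)\rangle\le CW_z/k.
\]
By translation invariance, for every measurable $g\ge0$,
\begin{equation}\label{transport}
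\sum_z\E[U_{k,z}\,g(W_z)]=p\|a_k^\pm\|_1\,\E\big[e^{-\lambda s_k}\|X_0(s_k)\|_1\,g(W)\big]\le C\,\E[Wg(W)].
\end{equation}
Split $U_k=U_k'+U_k''$, where $U_k'$ collects the terms with $W_z\le k$. By~\eqref{transport}, $\sum_k\E[U_k'']\le C\,\E[W^2]$. So $U_k''\to0$ almost surely and in mean. For the other part, independence and~\eqref{transport} give
\begin{align*}
\E\big[(U_k'-\E U_k')^4\big]&\le16\sum_z\E[U_{k,z}^4;W_z\le k]+3\Big(\sum_z\E[U_{k,z}^2]\Big)^2\\
&\le Ck^{-3}\,\E[W^4;W\le k]+Ck^{-2}.
\end{align*}
This is summable in $k$, because $\sum_{k\ge W}k^{-3}\le CW^{-2}$. Hence $U_k'-\E U_k'\to0$ almost surely.
\end{proof}

For $t\in[t_k,t_{k+1})$ put $\overline Y(t):=e^{-\lambda s_k}\langle p_{t-s_k},Y(s_k)\rangle$. Since $a_k^-\le p_{t-s_k}\le a_k^+$, Claim~\ref{early} and~\eqref{envelope} give $\limsup_{t\to\infty}|\overline Y(t)-p|\le C_0\eps$ almost surely. Also $t_{k+1}\le4t_k$, so $s_k\ge t/8$, and Lemma~\ref{conc}(ii) gives
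\[
\P\big(|e^{-\lambda t}Y_0(t)-\overline Y(t)|\ge x\big)\le C_x\,\omega(e^{-\lambda t/8}).
\]
In both cases $\E[N\log^2N]<\infty$, so by Lemma~\ref{omega}(ii) this is summable over $t\in\eps\mathbb N$. Thus, almost surely,
\[
\limsup_{n\to\infty}\big|e^{-\lambda\eps n}Y_0(\eps n)-p\big|\le C_0\eps.
\]
As $Y_0(t)$ is non-decreasing, passing to the intermediate times costs at most a factor $e^{\pm\lambda\eps}$. Letting $\eps\to0$ along a sequence completes the proof.
\end{proof}

\section{Coupling the two-type processes}\label{s:two}

We use the construction in \cite[Section~4]{AGJ}, which requires only~\eqref{standing}. Each site $z$ carries an independent \emph{family tree} $\cT_z$. It consists of the clocks and litters of a ball started at $z$ and of all its potential descendants, each of which has a label. For $\zeta\in\{-1,0,1\}^{\Z^d}$, the process $Z(t,\zeta)$ started from $\zeta$ is run with these clocks and litters, and a fixed ordering of the labels decides which balls are annihilated. Random initial configurations are taken independent of the trees. The law of the process respects translations and the exchange of colours. We need two results from~\cite{AGJ}.

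\begin{enumerate}
\item[(F1)] \cite[Lemma~4.5]{AGJ} Let $\zeta^{\le r}$ be the restriction of $\zeta$ to $[-r,r]^d$. For each $x$ and $T$, almost surely, for all large $r$ we have $Z_x(t,\zeta^{\le r})=Z_x(t,\zeta)$ for all $t\le T$. In particular, $Z(\cdot,\zeta)$ depends only on the trees $\cT_z$ with $\zeta_z\ne0$.
\item[(F2)] \cite[Lemma~4.3]{AGJ} Let $\zeta\le\zeta'$. Almost surely, at all times, every red ball present in $Z(t,\zeta)$ is present and red in $Z(t,\zeta')$, and every blue ball present in $Z(t,\zeta')$ is present and blue in $Z(t,\zeta)$. In particular, $Z(t,\zeta)\le Z(t,\zeta')$.
\end{enumerate}

The next lemma is a variant of the conservative coupling of~\cite{AGJM}. The idea of following the discrepancies between two annihilating systems appears also in~\cite{CRS}.

\begin{lemma}\label{diff}
Let $\zeta,\zeta'\in\{-1,0,1\}^{\Z^d}$ satisfy $\zeta'-\zeta\in\{0,1\}^{\Z^d}$. Then the process $D(t):=Z(t,\zeta')-Z(t,\zeta)$ has the law of the monochromatic process started from $\zeta'-\zeta$.
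\end{lemma}

\begin{proof}
By (F1) we may assume that both configurations are finite. By hypothesis, no label has different colours in the two processes. Call a ball a \emph{discrepancy} if it is present in exactly one of them. By (F2), a discrepancy is either red and present in $Z(t,\zeta')$, or blue and present in $Z(t,\zeta)$. So there are exactly $D_x(t)$ discrepancies at $x$.

Annihilations do not alter signed counts. Hence a ring of a ball present in both processes leaves $D$ unchanged. A ring of a discrepancy at $x$, of either colour, adds to $D$ its litter, translated to $x$. Thus $D$ receives independent litters from $x$ at rate $D_x(t)$. These are the transition rates of the monochromatic process, which does not explode.
\end{proof}

Comparing $\zeta$ with the configuration obtained by deleting its red balls, we recover \cite[Lemma~4.1]{AGJ}. For the $p$-random Bernoulli colouring it says that
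\begin{equation}\label{decomp}
Z(t)=Y^+(t)-Y^-(t),
\end{equation}
where $Y^+$ and $Y^-$ are (dependent) copies of $Y^p$ and $Y^{1-p}$.

\section{Fixation and its failure}\label{s:fix}

By translation invariance, it suffices in each case to consider the origin.

\subsection{Fixation for $p>1/2$}

\begin{proof}[Proof of Theorems~\ref{main}(i) and~\ref{sharp}(ii)]
Apply Theorem~\ref{slln} to both terms in~\eqref{decomp}. Almost surely, $e^{-\lambda t}Z_0(t)\to p-(1-p)>0$.
\end{proof}

\subsection{Non-fixation for $p=1/2$}

In this subsection $\zeta$ is the $\frac12$-random Bernoulli colouring. As in~\cite{AGJ}, the plan is to show that finitely many initial balls have little effect on the colour of the origin at a late time. For this we need a lower bound on $|Z_0(t)|$. We obtain it from a perturbation that is small in total variation, following the method formulated by Chatterjee~\cite{Chatterjee}.

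\begin{lemma}\label{anti}
Let $\theta>0$ and $t\ge0$. Put $q:=1-e^{-V_t(\theta\delta_0)}$ and $\Lambda:=\|q\|_2$. Then, for every $\eta\in(0,1]$,
\[
\P\big(|Z_0(t)|\le1/\theta\big)\le\eta+e^{2-\eta\Lambda/2}.
\]
\end{lemma}

\begin{proof}
The function $q$ is summable and not identically zero. Mark each site $z$ independently with probability $\beta_z:=\eta q(z)/\Lambda\le1$. Obtain $\zeta'$ from $\zeta$ by deleting the blue balls at marked sites, and $\zeta''$ by turning these balls red. Then $\zeta\le\zeta'\le\zeta''$.

The law of $\zeta''$ has density $\prod_z(1+\beta_z\zeta_z)$ with respect to that of $\zeta$. The second moment of this density is $\prod_z(1+\beta_z^2)\le e^{\eta^2}$. So the total variation distance between the two laws is at most $\frac12(e^{\eta^2}-1)^{1/2}\le\eta$.

Let $D:=Z_0(t,\zeta')-Z_0(t,\zeta)$. Each site $z$ is marked and blue with probability $\beta_z/2$, independently. By Lemma~\ref{diff} and~\eqref{branch},
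\[
\E[e^{-\theta D}]=\prod_z\big(1-\tfrac12\beta_zq(z)\big)\le e^{-\eta\Lambda/2}.
\]
Hence $\P(D\le2/\theta)\le e^{2-\eta\Lambda/2}$. By (F2), $Z_0(t,\zeta'')\ge Z_0(t,\zeta)+D$. Therefore
\begin{align*}
\P\big(Z_0(t,\zeta)\ge-1/\theta\big)&\le\P\big(Z_0(t,\zeta'')>1/\theta\big)+e^{2-\eta\Lambda/2}\\
&\le\P\big(Z_0(t,\zeta)>1/\theta\big)+\eta+e^{2-\eta\Lambda/2},
\end{align*}
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balanced}(i)]
Fix $\eps\in(0,1)$ and take $\theta_t$ from Proposition~\ref{flat}. By that proposition, the corresponding $\Lambda$ tends to infinity with $t$. Lemma~\ref{anti} thus gives
\begin{equation}\label{large}
\P\big(|Z_0(t)|\le1/\theta_t\big)\to0.
\end{equation}
In particular $\P(Z_0(t)=0)\to0$, and so $\P(Z_0(t)>0)\to\frac12$ by symmetry.

Let $B\subset\Z^d$ be finite. Obtain $\zeta^B$ from $\zeta$ by deleting all balls in $B$, and $\hat\zeta$ by deleting only the blue ones. Then $Z_0(t,\zeta^B)-Z_0(t,\zeta)=D_1-D_2$, where
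\[
D_1:=Z_0(t,\hat\zeta)-Z_0(t,\zeta),\qquad D_2:=Z_0(t,\hat\zeta)-Z_0(t,\zeta^B).
\]
By Lemma~\ref{diff}, given $\zeta$, each $D_i$ is distributed as the value at the origin of a monochromatic process started from a subset of $B$. Since $V_t(\theta_t\delta_0)\le\eps$, equation~\eqref{branch} gives
\[
\P(D_i\ge1/\theta_t)\le2\,\E\big[1-e^{-\theta_tD_i}\big]\le2\eps|B|.
\]
Together with~\eqref{large}, this shows that
\[
\limsup_{t\to\infty}\P\big(\operatorname{sgn}Z_0(t,\zeta)\ne\operatorname{sgn}Z_0(t,\zeta^B)\big)\le4\eps|B|.
\]
The left-hand side does not depend on $\eps$, so it is zero.

Now let $E$ be an event determined by $(\zeta_z,\cT_z)_{z\in B}$. By (F1), it is independent of $Z_0(t,\zeta^B)$. Hence
\[
\P\big(E\cap\{Z_0(t)>0\}\big)=\P(E)\,\P\big(Z_0(t,\zeta^B)>0\big)+o(1)\to\tfrac12\P(E).
\]
For a general event $E$, approximate its conditional probability given $(\zeta_z,\cT_z)_{z\in\Z^d}$ in $L^1$ by linear combinations of indicators of such events. The argument for blue is the same.
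\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $E$ be the event that $Z_0(t)\le0$ for all $t\ge T$. Then $\P(E\cap\{Z_0(t)>0\})=0$ for $t\ge T$, so $\P(E)=0$ by Theorem~\ref{balanced}(i). Thus the origin is almost surely red at arbitrarily large times, and likewise blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balanced}(ii)]
For $K,t\ge1$ let $a:=Kt^{d/4}\delta_0$. By Lemma~\ref{walk}(i), $\|P_ta\|_\infty\le\|P_{t/2}a\|_\infty\le CKt^{-d/4}$. Then~\eqref{R2} and Lemma~\ref{omega}(iv) give $R_t(a)\le CK^2$.

First take $K=1$. Lemma~\ref{conc}(i) shows that $\Gamma(t^{d/4}e^{-\lambda t}Y^{1/2}_0(t))\le C$. By the first inequality in~\eqref{dev}, the variables $t^{d/4}(e^{-\lambda t}Y_0^{1/2}(t)-\frac12)$ are tight. By~\eqref{decomp}, so are the variables $t^{d/4}e^{-\lambda t}Z_0(t)$. This is the upper bound.

For the lower bound, fix $K$, and let $\theta:=Kt^{d/4}e^{-\lambda t}$ and $u:=V_t(\theta\delta_0)$. For large $t$ we have $u\le P_ta\le1$, so $1-e^{-u}\ge u/2$. Also, for large $t$, the mass of $u$ on the set in Lemma~\ref{walk}(iv) is at least
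\[
\tfrac34Kt^{d/4}-CK^2\ge\tfrac12Kt^{d/4}.
\]
That set has at most $Ct^{d/2}$ sites. By Cauchy--Schwarz, $\Lambda\ge cK$ with $c$ independent of $K$. Lemma~\ref{anti} with $\eta=K^{-1/2}$ gives
\[
\limsup_{t\to\infty}\P\big(t^{d/4}e^{-\lambda t}|Z_0(t)|\le K^{-1}\big)\le K^{-1/2}+e^{2-c\sqrt K/2},
\]
which tends to zero as $K\to\infty$.
\end{proof}

\subsection{Non-fixation caused by large litters}

We now assume the hypotheses on $\Phi$ in Theorem~\ref{sharp}(i), and allow any $p\in(0,1)$. Fix $\eps\in(0,1)$ and $T\ge1$. Using Lemma~\ref{omega}(i), choose $\alpha>0$, $K\ge1$ and $h\in(0,1]$ such that
\begin{equation}\label{choice}
\omega(\alpha)\le\tfrac14,\qquad\alpha e^\lambda\le\eps,\qquad e^{1-K}\le\eps,\qquad e^{\lambda h}-1\le\eps.
\end{equation}
Put $u^t:=V_t(\alpha e^{-\lambda t}\delta_0)$. Let $G_z$ be the set of litters $\phi$ such that
\begin{equation}\label{good}
\langle\phi,\tau_zu^t\rangle\ge K\quad\text{for some }t\ge T.
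\end{equation}
For each $\phi\in G_z$ we fix one such time $t(z,\phi)$. We shall see that a litter in $G_z$, born early at $z$, is likely to decide the colour of the origin at time $t(z,\phi)+1$. First we show that there are many opportunities for this to happen.

\begin{lemma}\label{diverge}
We have $\sum_z\Phi(G_z)=\infty$.
\end{lemma}

\begin{proof}
Call a litter of size $n$ \emph{compact} if at least half of its balls lie within distance $n^{1/(2d)}$ of the origin. A litter $\phi$ that is not compact has $\sum_w|w|^2\phi(w)\ge n^{1+1/d}/2$. Hence $\E[N^{1+1/d};\varphi\text{ not compact}]\le2\sigma^2$, and so
\[
\E[N^{1+1/d};\varphi\text{ compact}]=\infty.
\]
It therefore suffices to show that a compact $\phi$ of large size $n$ belongs to $G_z$ for at least $cn^{1+1/d}$ sites $z$. Here $c$ may depend on $\alpha$ and $K$.

Let $\phi'$ be the restriction of $\phi$ to $\{|w|\le n^{1/(2d)}\}$. For $t\ge\max(T,n^{1/d})$, put
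\[
g_t(z):=\langle\phi',\tau_zu^t\rangle,\qquad B_t:=\{z\in\Z^d:|z+tv|\le(2\sigma+1)\sqrt t\}.
\]
We have $u^t\le\alpha p_t$, and $\|\alpha p_t-u^t\|_1\le\alpha/4$ by~\eqref{R1}. So $u^t$ has mass at least $\alpha/2$ on the set in Lemma~\ref{walk}(iv). Using also Lemma~\ref{walk}(i), we obtain
\[
\sum_{z\in B_t}g_t(z)\ge\frac{n\alpha}4,\qquad\|g_t\|_\infty\le C_1n\alpha t^{-d/2},\qquad|B_t|\le C_2t^{d/2}.
\]
Suppose in addition that $KC_2t^{d/2}\le n\alpha/8$. Then the sites of $B_t$ with $g_t\ge K$ carry at least $n\alpha/8$ of the sum, so there are at least $t^{d/2}/(8C_1)$ of them. At each of these sites, $\phi\in G_z$.

Choose $b>(2\sigma+1)/|v|$ and take $t=(bk)^2$ with $k\in\mathbb N$. The sets $B_t$ are then disjoint. Indeed, for $j<k$ the centres are at distance at least $|v|b^2(j+k)$, while the radii add up to $(2\sigma+1)b(j+k)$. For large $n$, the conditions on $t$ hold whenever $n^{1/(2d)}\le bk\le c_1n^{1/d}$, where $c_1:=(\alpha/(8KC_2))^{1/d}$. Summing $(bk)^d/(8C_1)$ over these $k$ gives at least $cn^{1+1/d}$ sites.
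\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $\zeta$ be the $p$-random Bernoulli colouring. Let $\xi_z$ and $\varphi_z$ be the first ring and the first litter of the root of $\cT_z$. The events
\[
E_z:=\{\zeta_z=-1,\ \xi_z\le h,\ \varphi_z\in G_z\}
\]
are independent, and $\sum_z\P(E_z)=\infty$ by Lemma~\ref{diverge}. Let $E$ be the event that $Z_0(t)\ge0$ for all $t\ge T$.

\begin{claim}\label{wins}
For every $z$, $\P(E\cap E_z)\le3\eps\,\P(E_z)$.
\end{claim}

\begin{proof}[Proof of Claim]
We argue conditionally on $\zeta$, with $\zeta_z=-1$. Let $\zeta'$ be $\zeta$ with the ball at $z$ deleted. By Lemma~\ref{diff}, the process $D(t):=Z(t,\zeta')-Z(t,\zeta)$ has the law of $X_z$. Let $\xi'$ and $\varphi'$ be the time and the litter of its first jump, and put $E_z':=\{\xi'\le h,\ \varphi'\in G_z\}$. Then $\P(E_z')=\P(E_z)$. Write $t_z:=t(z,\varphi_z)$ on $E_z$, and $t_z':=t(z,\varphi')$ on $E_z'$.

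Let $Q_z$ be the event that no tree other than $\cT_z$ places a ball at $z$ during $[0,h]$, even when annihilations are ignored. On $E_z\cap Q_z$, the two processes differ only by the ball at $z$ until that ball rings. This is clear for finite configurations, and extends by (F1). So $(\xi',\varphi')=(\xi_z,\varphi_z)$ on $E_z\cap Q_z$. Moreover, on $E$ we have $D_0(t)\le Z_0(t,\zeta')$ for all $t\ge T$. Hence $E\cap E_z$ is covered by the three events
\begin{gather*}
E_z\setminus Q_z,\qquad E_z\cap\{Z_0(t_z+1,\zeta')\ge e^{\lambda t_z}/\alpha\},\\
E_z'\cap\{D_0(t_z'+1)\le e^{\lambda t_z'}/\alpha\}.
\end{gather*}
We use~\eqref{choice} to bound the probability of each by $\eps\P(E_z)$.

For the first, $Q_z$ is independent of $\cT_z$, and
\[
\P(Q_z^c)\le\sum_{x\ne z}\E[X_{x,z}(h)]\le e^{\lambda h}-1\le\eps.
\]

For the second, $Z(\cdot,\zeta')$ is independent of $\cT_z$ by (F1). By (F2) it is dominated by the process started with a red ball at every site, whose mean at time $t+1$ is $e^{\lambda(t+1)}$. Given $\cT_z$, Markov's inequality thus gives the bound $\alpha e^\lambda\le\eps$.

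For the third, $D_0(t_z'+1)\ge D_0(\xi'+t_z')$ on $E_z'$. The Markov property of $D$ at time $\xi'$, together with~\eqref{branch} and~\eqref{good}, shows that on $E_z'$
\[
\E\Big[\exp\big(-\alpha e^{-\lambda t_z'}D_0(t_z'+1)\big)\,\Big|\,\xi',\varphi'\Big]\le\exp\big(-\langle\varphi',\tau_zu^{t_z'}\rangle\big)\le e^{-K}.
\]
Markov's inequality gives the bound $e^{1-K}\le\eps$.
\end{proof}

Let $J_r:=\sum_{|z|\le r}\ind_{E_z}$. Then $\operatorname{Var}J_r\le\E J_r\to\infty$, so $J_r/\E J_r\to1$ in $L^2$. By Claim~\ref{wins},
\[
\P(E)=\lim_{r\to\infty}\frac{\E[J_r\ind_E]}{\E J_r}\le3\eps.
\]
The event $E$ does not depend on $\eps$, so $\P(E)=0$. As $T$ was arbitrary, the origin is almost surely blue at arbitrarily large times. This holds for every $p\in(0,1)$, so exchanging the colours gives the same for red.
\end{proof}

\begin{remark}
If $\E[N\log N]<\infty$, then Lemma~\ref{conc} with $s=t/2$, together with~\eqref{R1} and~\eqref{dev}, gives $e^{-\lambda t}Y_0^p(t)\to p$ in probability. By~\eqref{decomp}, $\P(Z_0(t)>0)\to1$ for $p>\frac12$. In the setting of Theorem~\ref{sharp}(i), the density of red sites therefore tends to one although no site fixates.
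\end{remark}

\section{Open problems}\label{s:open}

\begin{enumerate}
\item We have not shown that the logarithmic moments in Theorem~\ref{sharp} are needed. Does part (i) hold when $\E[N\log N]=\infty$? Is $\E[N\log N]<\infty$ enough in part (ii)?
\item When $\sigma^2=\infty$, Theorem~\ref{main}(i) gives only a sufficient condition for fixation. What is the exact condition when the displacement is attracted to a stable law?
\item In \cite[Section~7]{AGJ} the results are extended to balls that die when they reproduce. We have used monotonicity in time at several points, and do not treat that variant. Do the same moment conditions govern it?
\end{enumerate}

\end{document}
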